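# Conformal Modules and Finite Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Cheng–Kac classification of finite irreducible conformal modules to all irreducible modules of finite Gelfand–Kirillov dimension, over the Lie superalgebra of formal distributions of an arbitrary finite perfect conformal superalgebra. We prove that every such module is spanned by distributions in finitely many variables that are local with respect to the fields, and that it comes from a unique family of conformal modules over a configuration space. For conformal algebras, perfectness is also necessary.

## 0. Introduction

Cheng and Kac [8] determined the finite irreducible conformal modules over the Virasoro, Neveu–Schwarz and current algebras and their semidirect sums. Their modules are assumed to be spanned by local formal distributions, and finitely many distributions are assumed to suffice. Such modules grow at most linearly. In this paper we drop both assumptions and ask only for polynomial growth. We also replace their list of algebras by the Lie superalgebra $\mathfrak g(R)$ of any finite conformal superalgebra $R$ with $R=[R,R]$.

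We show that an irreducible $\mathfrak g(R)$-module has finite growth if and only if it carries a non-zero distribution $v(z_1,\dots,z_n)$ with
$$(x-z_1)^N\cdots(x-z_n)^N\,a(x)\,v(z_1,\dots,z_n)=0\qquad(a\in R,\ N\gg0).$$
We then classify these modules in terms of $n$ commuting $R$-module structures. Conformal modules are the case $n=1$. For example, an irreducible module of finite growth over the loop algebra $\mathfrak a[t,t^{-1}]$ of a perfect finite-dimensional Lie superalgebra $\mathfrak a$ factors through a finite-dimensional quotient.

The main difficulty is to obtain locality from growth. A dimension count gives relations that hold only for modes of size at most $K$, and they involve about $\log K$ fields. The key lemma compares relations at two scales and lowers the number of fields at a controlled cost. It uses neither a Virasoro element nor the structure theory of $R$.

The theorem of [8] has been extended to other algebras, for finite modules, in [5], [6], [9] and elsewhere. Bounded weight modules and modules finite over $\mathbb C[L_0]$ are treated in [13], [3], [10], [7]. Two-sided ideals of the enveloping algebras of the Witt, Virasoro and loop algebras are studied in [11], [4], [14], [16], [17]. In particular, [17] finds discriminant relations, like those of Lemma 1.1, in every non-zero ideal for the Witt algebra. The growth of a module, however, is a condition on a one-sided ideal.

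Several tools are borrowed. Section 2 is a several-variable relative of the $A$-cover of [3] and uses the de Rham functor as in [2]. The count in Lemma 3.5 is modelled on Joseph's proof of Bernstein's inequality (see [12]), and its last step on the Combinatorial Nullstellensatz [1]. Lemma 4.1 is from [8]. Operators like (4.1) occur for the Witt algebra in [15].

Section 1 introduces multilocal distributions. Section 2 describes the irreducible multilocal modules for every finite $R$. Section 3 proves the key lemma (Lemma 3.4) and deduces that finite growth forces multilocality. Section 4 makes the answer explicit for the algebras of [8] and ends with the main results, Theorems 4.1 and 4.2.

The explicit answer is in terms of irreducible modules over rings of differential operators and finite-dimensional Lie superalgebras, which we do not attempt to list. Finite growth does not imply multilocality when $R/[R,R]$ has non-zero even part. We leave open the case where $R/[R,R]$ is non-zero and purely odd.

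## 1. Preliminaries on multilocal formal distributions

We work over $\mathbb C$. Modules are $\mathbb Z_2$-graded and homomorphisms are even. *Irreducible* has its usual meaning, which is stronger than the one given to it for conformal modules in [8]. We put $\partial^{(j)}=\partial^j/j!$ and use multi-index notation.

Let $R$ be a conformal superalgebra, generated over $\mathbb C[\partial]$ by a finite set $\mathcal B$ of homogeneous elements. Torsion is allowed. The Lie superalgebra $\mathfrak g=\mathfrak g(R)$ is spanned by the modes of the fields $a(x)=\sum_k a_{(k)}x^{-k-1}$, $a\in R$, subject to linearity in $a$ and $(\partial a)(x)=\partial_xa(x)$. Its bracket is
$$[a(x),b(y)]=\sum_j(a_{(j)}b)(y)\,\partial_y^{(j)}\delta(x-y).$$
The modes with $k\ge0$ span the annihilation subalgebra $\mathfrak g_+$. As in [8], an $R$-module is a $\mathbb C\partial\ltimes\mathfrak g_+$-module in which $a_{(j)}m=0$ for $j\gg0$.

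Put $\mathcal O_n=\mathbb C[z_1^{\pm1},\dots,z_n^{\pm1}]$ and $\Delta=\Delta_n=\prod_{i<k}(z_i-z_k)$. For a distribution $X$ in $n$ variables and $F\in\mathcal O_n$, let $X[F]=\operatorname{Res}FX$. For $\mathbf a\in R^n$ put $\mathbf a(z)=a_1(z_1)\cdots a_n(z_n)$, so that $\mathbf a[F]\in U(\mathfrak g)$.

There is an integer $c\ge1$ such that, for $a,b\in\mathcal B$,
$$[a(x),b(y)]\,[F]=\sum_{e\in\mathcal B}e\big[(D_{abe}F)(z,z)\big],\tag{1.1}$$
where the $D_{abe}$ are differential operators with constant coefficients and of order $<c$. In particular $(x-y)^c[a(x),b(y)]=0$.

We call $R$ *perfect* if it equals the span $[R,R]$ of all products $a_{(j)}b$. Each $e\in\mathcal B$ is then a $\mathbb C[\partial]$-combination of products of generators. So, after enlarging $c$, the element $e[F]$ is a linear combination, with coefficients independent of $F$, of the elements
$$[a(x),b(y)]\,\big[(x-y)^j(\partial^lF)(x)\big],\qquad a,b\in\mathcal B,\quad 0\le j,l<c.\tag{1.2}$$

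*Example 1.1.* All finite simple conformal superalgebras are perfect, among them those of the centerless Virasoro algebra $\mathfrak V$ and Neveu–Schwarz algebra $\mathfrak N$. Let $\mathfrak a$ be a finite-dimensional Lie superalgebra. Put $\tilde{\mathfrak a}=\mathfrak a[t,t^{-1}]$ and $\tilde{\mathfrak a}_{\rm super}=\mathfrak a[t,t^{-1},\theta]$, the current algebra of $\mathfrak a[\theta]$. Their conformal superalgebras are perfect if $\mathfrak a=[\mathfrak a,\mathfrak a]$. Those of $\mathfrak V\ltimes\tilde{\mathfrak a}$ and $\mathfrak N\ltimes\tilde{\mathfrak a}_{\rm super}$ are perfect for every $\mathfrak a$, because $L_{(1)}$ multiplies each standard generator by a non-zero scalar.

Let $V$ be a $\mathfrak g$-module and put $p(x)=\prod_{i=1}^n(x-z_i)$. A $V$-valued distribution $v(z)$ in $n$ variables is *$n$-local* if $p(x)^Na(x)v(z)=0$ for each $a\in R$ and $N\gg0$. It suffices to check this for $a\in\mathcal B$. The $0$-local distributions are the invariant vectors.

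Let $\mathcal D_n$ be the ring of differential operators with coefficients in $\mathcal O_n$. The space $E_n(V)$ of $n$-local distributions is a module over
$$\mathcal A_n=(\mathcal D_n\rtimes\mathfrak S_n)\otimes U(\mathfrak g).$$
Here $\mathfrak S_n$ permutes the variables and $\mathfrak g$ acts on the coefficients. The latter action preserves locality because $[b_{(k)},a(x)]$ is a $\mathbb C[x^{\pm1}]$-combination of fields.

Hence $\operatorname{Res}E_n(V)$ is a submodule of $V$. An irreducible $V$ is called *multilocal* if some $E_n(V)$ is non-zero, and the least such $n$ is its *order*. A non-trivial irreducible module is conformal exactly when it has order $1$.

**Lemma 1.1.** *(a) If $w$ is a coefficient of an $n$-local distribution, then*
$$\Delta_{n+1}^N\,\mathbf a(z)w=0\qquad\text{for each }\mathbf a\in R^{n+1}\text{ and }N\gg0.\tag{1.3}$$
*(b) If $w\neq0$ satisfies (1.3) for $\mathbf a\in\mathcal B^{n+1}$, then $E_r(V)\ne0$ for some $r\le n$.*

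*Proof.* (a) For large $k$, the fields in $\Delta_{n+1}(x)^k\mathbf a(x)v(z)$ may be permuted up to sign. So this distribution is killed by a power of each $p(x_i)$. Wherever all the $p(x_i)$ vanish, two of the $x_i$ coincide. Now apply the Nullstellensatz.

(b) Take the largest $r\le n$ for which some $\mathbf b(z)w$, $\mathbf b\in\mathcal B^r$, is killed by no power of $\Delta_r$. The value $r=0$ has this property. Since $\Delta_{r+1}(x,z)=p(x)\Delta_r(z)$, the distribution $\Delta_r^N\mathbf b(z)w$ is $r$-local for large $N$. $\square$

Give $a_{(k)}$, $a\in\mathcal B$, the weight $|k|+c$. Let $U_K\subset U(\mathfrak g)$ be the span of the monomials of total weight $\le K$. A vector $v$ has *finite growth* if $\dim U_Kv$ is bounded by a polynomial in $K$. In an irreducible module this does not depend on $v\ne0$.

For $F\in\mathcal O_n$, let $|F|$ be the maximum of $\sum|k_i|$ over the monomials $z^k$ of $F$. We have $|FG|\le|F|+|G|$. If $G\ne0$, Newton polytopes give $|F|\le|FG|+|G|$. A derivative raises $|F|$ by at most $1$. Identifying two variables, or extracting the coefficient of a power of one variable, does not raise it.

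**Lemma 1.2.** *The coefficients of an $n$-local distribution $v(z)$ have finite growth.*

*Proof.* Let $p(x)^Na(x)v(z)=0$ for all $a\in\mathcal B$, and put $D=nN$. The extreme coefficients of $p^N$ are units of $\mathcal O_n$. So for $|k|>D$, $a_{(k)}v(z)$ is a sum of terms $Fa_{(l)}v(z)$ with $|l|<|k|$ and $|F|\le2D$. By (1.1), reordering a monomial changes it, up to sign, only by terms of smaller weight.

Induction on $K$ shows that $U_Kv(z)$ lies in the span of the $Fu\,v(z)$, where $|F|\le2DK$ and $u$ is an ordered monomial of length $\le K$ in the modes with $|k|\le D$. The dimension of this span is polynomially bounded. $\square$

*Remark 1.1.* For perfect $R$, finite growth is the same as finite Gelfand–Kirillov dimension. Indeed, take $F=x^k$ in (1.2). Split the power of $x$ into two nearly equal factors, and replace one of them by its Taylor polynomial at $y$ of degree $<c$. This writes $e_{(k)}$ through brackets of modes with indices at most $|k|/2+3c$ in absolute value. So finitely many modes generate $\mathfrak g$, and $e_{(k)}$ has degree $O(|k|+1)$ in them.

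*Example 1.2.* Suppose that $R/[R,R]$ has non-zero even part. Then there are $\alpha\in\mathbb C$ and an even functional $\chi\neq0$ on $R/[R,R]$ with $\chi(\partial a)=\alpha\chi(a)$. The formula $a(x)\mapsto\chi(a)e^{\alpha x}$ defines a one-dimensional module. It is not multilocal, because $p$ is monic and $e^{\alpha x}$ is an invertible power series.

## 2. $n$-point modules

In this section $R$ is any finite conformal superalgebra and $n\ge1$.

An *$n$-point module* is an $\mathcal A_n$-module $M$ such that $p(x)^Na(x)m=0$ for each $a\in R$, $m\in M$ and $N\gg0$. The localization $\tilde M=M[\Delta^{-1}]$ is again one.

For $m\in\tilde M$ and $\varphi\in\mathcal O_n[\Delta^{-1}][x^{\pm1}]$, the vector $a[\varphi]m$ depends only on $\varphi$ modulo $p^N$. The ideals $(x-z_i)$ are pairwise comaximal. So we may define $a^i_{(j)}m=a[\varphi]m$, where $\varphi\equiv(x-z_i)^j$ modulo $(x-z_i)^N$ and $\varphi\equiv0$ modulo $(x-z_k)^N$ for $k\ne i$. Then
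$$a[F]=\sum_{i,j}(\partial^{(j)}F)(z_i)\,a^i_{(j)}\qquad(F\in\mathcal O_1).\tag{2.1}$$

By (1.1), brackets are computed at each point $z_i$ separately. Hence the operators $\partial_i,a^i_{(j)}$ give $n$ supercommuting $R$-module structures on $\tilde M$. They are permuted by $\mathfrak S_n$, and the $a^i_{(j)}$ commute with functions. Conversely, such structures on a $\mathcal D_n[\Delta^{-1}]\rtimes\mathfrak S_n$-module make it an $n$-point module by (2.1).

For $\mathbf a\in R^n$ and $j\in\mathbb Z_+^n$, put $\mathbf a_{(j)}=(a_1)^1_{(j_1)}\cdots(a_n)^n_{(j_n)}$. We call $M$ *non-degenerate* if some $\mathbf a_{(j)}$ is non-zero on $\tilde M$. The $\Delta$-torsion is a submodule, so an irreducible non-degenerate $M$ embeds in $\tilde M$.

Consider the $\mathfrak g$-module
$$H(M)=M\Big/\Big(\sum_i\partial_iM+\sum_{\sigma\in\mathfrak S_n}(\sigma-1)M\Big).$$
A $\mathfrak g$-homomorphism $\pi:H(M)\to V$ defines an $\mathcal A_n$-homomorphism $M\to E_n(V)$, $m\mapsto m(z)$, by $m(z)[F]=\pi(Fm)$. Define operators on $\tilde M$ by
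$$\Phi_{\mathbf a}=\sum_j(-\partial)^{(j)}\,\mathbf a_{(j)}\sum_{\sigma\in\mathfrak S_n}\sigma .$$
For fixed $m$, the Leibniz rule gives a finite sum
$$\Phi_{\mathbf a}(Fm)=\sum_{\sigma,l}\partial^{(l)}(\sigma F)\,m_{\sigma,l},\tag{2.2}$$
where the $m_{\sigma,l}\in(\mathcal A_nm)[\Delta^{-1}]$ do not depend on $F\in\mathcal O_n$.

**Lemma 2.1.** *Let $M$ be an $n$-point module without $\Delta$-torsion.*

*(a) Each $\Phi_{\mathbf a}:M\to\tilde M$ factors through $H(M)$. One of these maps is non-zero if and only if $M$ is non-degenerate.*

*(b) For $\pi:H(M)\to V$ and $m\in M$, we have $\mathbf a(z)\pi(m)=(\Phi_{\mathbf a}m)(z)$ in $V[[z^{\pm1}]][\Delta^{-1}]$.*

*Proof.* (a) From $a^i_{(j)}\partial_i=\partial_ia^i_{(j)}+ja^i_{(j-1)}$ we get $\sum_j(-\partial_i)^{(j)}a^i_{(j)}\partial_i=0$. This gives the first claim.

Suppose that $\Phi_{\mathbf a}M=0$. The graphs of distinct permutations are disjoint where $\Delta\ne0$. By the Chinese remainder theorem, the vectors $(\partial^{(l)}(\sigma F))_{\sigma,l}$ in (2.2) therefore generate the whole free $\mathcal O_n[\Delta^{-1}]$-module. So all $m_{\sigma,l}$ vanish. If $l$ were maximal with $\mathbf a_{(l)}m\neq0$, we would have $m_{1,l}=\pm\mathbf a_{(l)}m\ne0$. Hence all $\mathbf a_{(l)}$ are zero. The converse is clear.

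(b) By (2.1), $\mathbf a[F]m$ is a finite sum, over $j$ and over all maps $\phi$ of $\{1,\dots,n\}$ to itself, of the terms
$$(\partial^{(j)}F)(z_{\phi(1)},\dots,z_{\phi(n)})\,(a_1)^{\phi(1)}_{(j_1)}\cdots(a_n)^{\phi(n)}_{(j_n)}m.$$
Let $F\in\Delta^k\mathcal O_n$ with $k$ large. The terms with non-injective $\phi$ vanish. A permutation $\sigma$ contributes $\sigma\sum_j(\partial^{(j)}F)\mathbf a_{(j)}\sigma^{-1}m$.

Integrate by parts, noting that $\Delta^k$ clears all denominators. We get $\mathbf a[F]m=F\Phi_{\mathbf a}m$ in $H(M)$. Now apply $\pi$. $\square$

**Theorem 2.1.** *If $M$ is an irreducible non-degenerate $n$-point module, then $H(M)$ has a unique irreducible quotient $V_M$. The map $M\mapsto V_M$ is a bijection between the isomorphism classes of such modules and those of irreducible $\mathfrak g$-modules of order $n$.*

*Proof.* Let $W$ be a proper submodule of $H(M)$. The map $M\to E_n(H(M)/W)$ is non-zero, hence injective. By Lemma 2.1(b), every $\Phi_{\mathbf a}$ kills $W$. By Lemma 2.1(a), $H(M)\ne0$ and the sum of all its proper submodules is proper. This gives $V_M$, and $M$ embeds in $E_n(V_M)$. If $V_M$ had order $<n$, Lemmas 1.1(a) and 2.1(b) would force all $\Phi_{\mathbf a}$ to vanish.

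Conversely, let $V$ be irreducible of order $n$, and put $E=E_n(V)$. Then $E$ has no $\Delta$-torsion. Otherwise some non-zero $v(z)\in E$ would be killed by a difference $z_i-z_k$, and $\operatorname{Res}_{z_i}v(z)$ would be non-zero and $(n-1)$-local.

Let $N\ne0$ be an $\mathcal A_n$-submodule of $E$. Working in $V[[z^{\pm1}]][\Delta^{-1}]$, put
$$W=\{w\in V:\ \mathbf a(z)w\in N\text{ for all }\mathbf a\in R^n\}.$$
It suffices to test $\mathbf a\in\mathcal B^n$. The space $W$ is a $\mathfrak g$-submodule, because $[b_{(k)},\mathbf a(z)]$ is an $\mathcal O_n$-combination of products $\mathbf a'(z)$.

Take $0\ne m\in N$. By (2.2) there is a $k$ such that $\Phi_{\mathbf a}(\Delta^kFm)\in N$ for all $F\in\mathcal O_n$ and $\mathbf a\in\mathcal B^n$. Apply Lemma 2.1(b) with $\pi=\operatorname{Res}$. It shows that $W$ contains the coefficients of $\Delta^km\ne0$. Hence $W=V$.

By Lemma 1.1(b), some $\mathbf a(z)w$ is non-zero after localization. We have just shown that it lies in every non-zero submodule of $E$. So $E$ has a unique irreducible submodule $M$. We have $\operatorname{Res}M=V$, and $M$ is non-degenerate by Lemma 2.1. Thus $V=V_M$. Any $M'$ with $V_{M'}\cong V$ embeds in $E$, so $M'\cong M$. $\square$

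## 3. The key lemma and multilocality of modules of finite growth

Throughout this section $R$ is perfect. Let $w$ be a vector in a $\mathfrak g$-module. A polynomial $h\in\mathcal O_n$ is a *$K$-relation* for $w$ if
$$\mathbf a[F]w=0\qquad\text{for all }\mathbf a\in\mathcal B^n\text{ and }F\in h\mathcal O_n\text{ with }|F|\le K.$$
We say that $w$ has *property $P(n,N,K)$* if $\Delta_n^N$ is a $K$-relation for $w$. A non-integral $N$ is rounded up. The property persists when $n$ or $N$ increases, or when $K$ decreases.

In the next two lemmas, $h$ is a product of all the differences of its variables, each raised to a power $\ge c$. Fields paired with a multiple of $h$ may be permuted up to sign. So the order of the variables in such a relation does not matter.

**Lemma 3.1.** *Let $h\in\mathcal O_n$ be a $K$-relation for $w$. Let $F\in\mathcal O_{n+s}$ be divisible by $h\Delta_n^{cs}$, written in any $n$ of the variables, and let $|F|\le K-cs$. Then $\mathbf a[F]w=0$ for all $\mathbf a\in\mathcal B^{n+s}$.*

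*Proof.* We use induction on $s$. Move the leftmost of the $s$ extra fields to the far left. By (1.1), each commutator removes this extra variable, lowers the exponents of the divisor by less than $c$, and raises $|F|$ by less than $c$. So the commutator terms vanish. In the remaining term, expand $F$ in powers of the extra variable and apply the induction hypothesis to each coefficient. $\square$

**Lemma 3.2.** *Let $h=g(x)\prod_{i=1}^r(y-x_i)^{e_i}$ be a $K$-relation for $w$ in the variables $x_1,\dots,x_r,y$. Let $1\le m,r\le n$. Let $N'\ge N$ exceed every exponent of $h$ by at least $cm$. Suppose that $w$ has $P(m,N,2n^2N')$. Then*
$$\big(\mathbf a(x)\mathbf b(y)\big)[F]\,w=0\qquad(\mathbf a\in\mathcal B^r,\ \mathbf b\in\mathcal B^m)$$
*whenever $F$ is divisible by $G=g(x)\Delta_r(x)^{cm}\Delta_m(y)^N$ and $|F|\le K-5n^2N'$.*

*Proof.* Put $q(y)=\prod_i(y-x_i)^{e_i+cm}$, of degree $D\le nN'$. Every power $y^k$ is congruent modulo $q$ to some $\rho$ with $y$-exponents in $[0,D)$ and $|\rho|\le|k|+2D$. For $k\ge0$, divide by the homogeneous polynomial $q$. For $k<0$, divide $y^{k-D+1}$ by $\prod_i(y^{-1}-x_i^{-1})^{e_i+cm}$ in the inverse variables, and multiply the remainder by $y^{D-1}$.

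Reducing $y_1,\dots,y_m$ in turn gives $F/G=f_0+f_1+\dots+f_m$. Here $q(y_i)$ divides $f_i$ for $i\geq1$, the $y$-exponents of $f_0$ lie in $[0,D)$, and $|f_i|\le|F/G|+2mD$.

Since $|G|\le n^2N'$, we have $|Gf_i|\le K-n^2N'$. For $i\ge1$, Lemma 3.1 applied to the variables $x,y_i$ shows that $Gf_i$ contributes zero. The coefficient of each $x$-monomial in $Gf_0$ is a polynomial multiple of $\Delta_m(y)^N$ of degree $\le2n^2N'$. So $Gf_0$ also contributes zero. $\square$

Now let $m\le r$, $\mathbf a\in\mathcal B^r$ and $\mathbf b\in\mathcal B^m$, and put
$$Z_{\mathbf{ab}}=[a_1(x_1),b_1(y_1)]\cdots[a_m(x_m),b_m(y_m)]\,a_{m+1}(x_{m+1})\cdots a_r(x_r).$$
This distribution is killed by the ideal $J$ generated by the $(x_i-y_i)^c$. Let $Q$ be a product of differences of variables with distinct indices. Let $Q_0(x)$ be its value at $y_i=x_i$ $(i\le m)$.

**Lemma 3.3.** *There is a homogeneous polynomial $T$ of degree $\deg\Delta_r^{cm}$, and of degree $<c$ in each $y_i$, with the following property. For $\mathbf e\in\mathcal B^r$ and $F\in Q_0\Delta_r^{2cm}\mathcal O_r$, the element $\mathbf e[F]$ is a linear combination of the elements*
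$$Z_{\mathbf{ab}}\Big[\,Q\,T\,(x-y)^j\,\frac{\partial^lF}{Q_0\Delta_r^{cm}}(x)\Big],\qquad j,l\in\{0,\dots,c-1\}^m.\tag{3.1}$$

*Proof.* Expand $Q_0/Q$ in powers of the $y_i-x_i$ modulo $J$. Each denominator is a product of fewer than $cm$ differences $x_i-x_k$. Multiplying by $\Delta_r^{cm}$ gives a polynomial $T$ with $QT\equiv Q_0\Delta_r^{cm}$ modulo $J$. Now apply (1.2) to $e_1,\dots,e_m$. The fractions in (3.1) are Laurent polynomials because $\sum l_i<cm$. $\square$

We come to the key lemma. It combines a relation with many fields and long range with one that has few fields and short range.

**Lemma 3.4.** *Let $1\le m\le n'\le n$ and $N\ge c$ be integers, and put*
$$t=\lceil m(n-n')/n'\rceil,\qquad N'=25c^2n^4\,4^tN,\qquad K'=8n^3N'.$$
*If $w$ has $P(n,N,K)$ and $P(m,N,K')$, then it has $P(n',N',K-K')$.*

*Proof.* For a tuple $u$ of positive integers put $h_u=\prod_{i<k}(z_i-z_k)^{u_iu_k}$. We start with the $K$-relation $h_u$ in $n$ variables, where all $u_i=\lceil\sqrt N\rceil$, and remove the last $n-n'$ variables one at a time.

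At each step we mark $m$ of the first $n'$ variables, going through them cyclically. Thus each variable is marked at most $t$ times in all. The step replaces $u_i$ by $2u_i+3cm$ if $i$ is marked, and by $u_i+2cm$ otherwise. Throughout the process
$$u_i\le2^t\big(\lceil\sqrt N\rceil+3cn^2\big)\le\sqrt{N'}.$$
It therefore suffices to show that each step produces a relation and shortens the range by at most $8n^2N'$.

Consider a step from $r+1$ to $r$ variables, and number the marked ones $1,\dots,m$. Put $u_i'=u_i+cm$. For each pair of variables among $x_1,\dots,x_r,y_1,\dots,y_m$ with distinct indices $i,k$, take their difference to the power $u_i'u_k'$. Let $Q$ be the product of these factors. The new polynomial $h$ is divisible by $Q_0\Delta_r^{2cm}$.

Let $F$ be a multiple of the new polynomial. By Lemma 3.3, $\mathbf e[F]$ is a combination of elements $Z_{\mathbf{ab}}[F']$ with $Q\mid F'$ and
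$$|F'|\le|F|+2cm+2\deg(Q_0\Delta_r^{cm})\le|F|+3n^2N'.$$

Expand the commutators in $Z_{\mathbf{ab}}$. Fields with distinct indices may be permuted, because $Q\mid F'$. Also, $Q$ is invariant up to sign under each exchange $x_i\leftrightarrow y_i$. After renaming variables, every term therefore has the form $(\mathbf a'(x)\mathbf b'(y))[F'']$ with $Q\mid F''$ and $|F''|=|F'|$.

Apply Lemma 3.2 to the old relation. Its polynomial $G$ divides $Q$. So all these terms kill $w$ when $|F|$ is at most the old range minus $8n^2N'$. $\square$

For the rest of the section, $v\neq0$ is a vector with $\dim U_Kv\le K^d$ for all large $K$. Logarithms are natural.

**Lemma 3.5.** *There is $A_0>0$ such that $v$ has $P(\lfloor A_0\log K\rfloor,(\log K)^2,K)$ for all large $K$.*

*Proof.* Put $n=\lceil\log K\rceil$ and $D=Cn$, where $C>8c^2|\mathcal B|e^{4d}$ is a fixed integer. We look for a polynomial $f(y_1,\dots,y_n)$, of degree $<D$ in each variable, such that
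$$\mathbf b[y^\alpha\partial^\beta f]\,U_{2K}v=0\qquad(\mathbf b\in\mathcal B^n,\ 0\le\alpha_i<4cn,\ 0\le\beta_i<2c).\tag{3.2}$$
These operators have weight $O(n^2)\le K$. So (3.2) consists of at most $(8c^2|\mathcal B|n)^n(3K)^{2d}<D^n$ linear conditions, and it has a solution $f\ne0$.

Put $N=3c+2cn$. We claim that $f\Delta_n^N$ is a $\frac32K$-relation for $v$. Use Lemma 3.3 with $m=r=n$ and
$$Q=\Delta_n(x)^c\prod_{i\ne k}(x_i-y_k)^c,\qquad Q_0=\pm\Delta_n^{3c}.$$
Locality and the Leibniz rule give
$$QZ_{\mathbf{ab}}=\pm Q\,\operatorname{ad}a_1(x_1)\cdots\operatorname{ad}a_n(x_n)\,\mathbf b(y).\tag{3.3}$$

Let $F=fF_1$ with $\Delta_n^N\mid F_1$ and $|F|\le\frac32K$. Expand $\partial^l(fF_1)$ in (3.1). Modulo $J$, replace each derivative of $f(x)$ by its Taylor polynomial at $y$. The resulting test function is still divisible by $Q$. It is a combination of terms $x^\kappa y^\alpha\partial^\beta f(y)$, with $\alpha,\beta$ as in (3.2) and $|x^\kappa|\le\frac32K+O(n^3)$.

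By (3.3), $\mathbf e[F]$ is a combination of the elements
$$\operatorname{ad}(a_1)_{(\kappa_1)}\cdots\operatorname{ad}(a_n)_{(\kappa_n)}\,\mathbf b[y^\alpha\partial^\beta f].$$
For large $K$ these kill $v$, by (3.2). This proves the claim.

It remains to remove $f$. The non-zero polynomial $f\Delta_n$ has degree $<n_1=D+n$ in each variable. Apply Lagrange interpolation in each variable, with nodes $z_1,\dots,z_{n_1}$. Only tuples $z_I$ of $n$ distinct nodes contribute, and their denominators divide $\Delta_{n_1}^2$. Extracting a non-zero coefficient of $f\Delta_n$ gives
$$\Delta_{n_1}^2=\sum_If(z_I)\,p_I(z),$$
where the $p_I$ are polynomials of degree $O(n^2)$.

Hence any $F\in\Delta_{n_1}^{N+2}\mathcal O_{n_1}$ with $|F|\le K$ is a sum of terms $F_I$ divisible by $f(z_I)\Delta_{n_1}^N$, with $|F_I|\le K+O(n^2)$. In $\mathbf a[F_I]v$, move the fields indexed by $I$ to the right and use the claim. So $v$ has $P(n_1,N+2,K)$. Both $n_1$ and $N$ are $O(\log K)$. $\square$

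The cost $4^t$ in Lemma 3.4 can still exceed $K$ when there are $A_0\log K$ fields. We therefore first make the constant small.

**Lemma 3.6.** *For every $A>0$ there is $B$ such that $v$ has $P(\lfloor A\log K\rfloor,(\log K)^B,K)$ for all large $K$.*

*Proof.* Fix $0<\eta<\frac12$ with $3\eta A_0\log4\le\frac12$. By Lemma 3.5, it suffices to pass from $A$ to $(1-\eta)A$. Suppose that the statement holds for $A$, with $B\ge2$. Put $\ell=\log K$, $B'=2B+16$, and
$$n=\lfloor A\log2K\rfloor,\quad n'=\lfloor(1-\eta)A\ell\rfloor,\quad m=\lfloor A_0B'\log\ell\rfloor,\quad N=\lceil(\log2K)^B\rceil.$$
For large $K$, the vector $v$ has $P(n,N,2K)$ by assumption. It has $P(m,N,\ell^{B'})$ by Lemma 3.5. Also $1\le m\le n'$.

In Lemma 3.4 we then have $t\le3\eta m+1$, so $4^t\le4\ell^{B'/2}$. Hence
$$N'\le K'=O(\ell^{7+B+B'/2})=O(\ell^{B'-1}).$$
For large $K$, that lemma gives $P(n',\ell^{B'},K)$. $\square$

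**Theorem 3.1.** *Let $R$ be perfect and let $v\ne0$ be a vector of finite growth. Then $U(\mathfrak g)v$ carries a non-zero $n$-local distribution for some $n\geq0$.*

*Proof.* Put $N_j=2^{2^j}$ and $K_j=N_j^8$. Let $V^s_j$ be the span of the vectors $\mathbf b[F]v$ with at most $s$ fields from $\mathcal B$ and $|F|\le K_j$. We first prove the following statement.

$(*)$ *For each $s$ there is $j_0$ such that, for all $j\ge j_0$ and $m\ge1$, every $w\in V^s_j$ with $P(m,2N_j,K_j/2)$ has $P(m,N_{j+1},K_{j+1})$.*

Take $A=1/50$ and $n=\lfloor A\log2K_{j+1}\rfloor$, so that $4^n\le N_j^{1/2}$. By Lemmas 3.6 and 3.1, every $w\in V^s_j$ has $P(n,2N_j,\frac32K_{j+1})$ once $j$ is large. This settles the case $m\ge n$. For $m<n$, apply Lemma 3.4 with $n'=m$ and $N=2N_j$. For large $j$, independently of $m$,
$$N'\le50c^2n^4N_j^{3/2}\le N_{j+1},\qquad K'\le8n^3N_{j+1}\le K_j/2.$$
This proves $(*)$.

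Call a vector *$m$-good* if it has $P(m,N_j,K_j)$ for all large $j$. By Lemma 3.5 at one large scale, followed by $(*)$, the vector $v$ is $m$-good for some $m$. Choose the least $m\ge1$ for which there is an $m$-good vector $w\ne0$ in $U(\mathfrak g)v$. If $m=1$, then $w$ is invariant and we are done.

Let $m\ge2$. Fix a large $j_1$ and put $N=N_{j_1}$. We show by induction that $w$ has $P(m,N,K_j/4)$ for all $j\ge j_1$. This holds for $j=j_1$. Assume it for $j$, and consider
$$w'=\mathbf b[F]w,\qquad\mathbf b\in\mathcal B^m,\quad\Delta_m^N\mid F,\quad|F|\le K_{j+1}/4.$$
Apply Lemma 3.2 to the $K_{j+1}$-relation $\Delta_m^{N_{j+1}}$, with $r=m-1$, $n=m$ and $N'=2N_{j+1}$. This is allowed because $K_j/4\ge4m^2N_{j+1}$. It shows that $w'$ has $P(m-1,2N_{j+1},K_{j+1}/2)$.

Moreover $w'\in V^s_{j+1}$, where $s$ depends only on $w$ and $m$. By $(*)$, $w'$ is $(m-1)$-good, so $w'=0$. This completes the induction.

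Thus $\Delta_m^N\mathbf b(z)w=0$ for all $\mathbf b\in\mathcal B^m$, and Lemma 1.1(b) applies. $\square$

## 4. Classification of irreducible modules of finite growth

To make Theorem 2.1 explicit we use a computation from [8].

**Lemma 4.1.** ([8], proof of Lemma 3.1.) *Let a Lie superalgebra contain an element $\vartheta$ and subspaces $\mathfrak L_0\supset\mathfrak L_1\supset\cdots$ with $[\vartheta,\mathfrak L_k]=\mathfrak L_{k-1}$ for $k\ge1$. Let $N\ge1$, and let $s_0,\dots,s_k$ be vectors of a module that are killed by $\mathfrak L_N$. Then*
$$\mathfrak L_{N+k-1}\sum_{j\le k}\vartheta^js_j=\mathfrak L_{N-1}s_k.$$

In particular, suppose that $\mathfrak L_N$ kills a subspace $S$ in which $\mathfrak L_{N-1}$ kills no non-zero vector. Then the sum $\sum_j\vartheta^jS$ is $\mathbb C[\vartheta]\otimes S$.

Let $M$ be an irreducible non-degenerate $n$-point module. Then $\tilde M$ is irreducible over $\mathcal A_n[\Delta^{-1}]$, and $M$ is its only irreducible $\mathcal A_n$-submodule. If we forget $\mathfrak S_n$, Clifford's argument splits $\tilde M$ into finitely many conjugate irreducible modules $M'$. The invariants of the $i$-th copy of $\mathfrak g_+$ form a submodule of $M'$. So non-degeneracy means that no copy has non-zero invariants.

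**Proposition 4.1.** *An irreducible $\tilde{\mathfrak a}$-module is multilocal if and only if it is killed by $\mathfrak a\otimes q(t)\mathbb C[t,t^{-1}]$ for some polynomial $q\ne0$.*

*Proof.* Suppose that such a $q$ exists, with non-zero roots $c_1,\dots,c_n$. Then $v\prod_i\delta(z_i-c_i)$ is $n$-local for every vector $v$.

Conversely, the trivial module being clear, let $V=V_M$. Apply Lemma 4.1 to $M'$, with $\vartheta=\partial_1$ and $\mathfrak L_k=\mathfrak a\otimes t^k\mathbb C[t]$ in the first copy. Take the least $N$ for which the space $S$ of $\mathfrak L_N$-invariants is non-zero. Then $N\ge1$, and $S$ is stable under all the structure operators except $\partial_1$. Hence $M'=\mathbb C[\partial_1]\otimes S$, and $S$ is irreducible under the remaining operators.

Repeat this for $\partial_2,\dots,\partial_n$. We reach an irreducible module over $\mathcal O_n[\Delta^{-1}]\otimes U(\mathfrak a[t])^{\otimes n}$. By Schur's lemma in countable dimension, each $z_i$ acts on it by a scalar $c_i$. Since $\Delta$ acts by a non-zero scalar, its vectors lie in $M\subset E_n(V)$.

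Their coefficients are killed by the ideal $\mathfrak a\otimes q(t)\mathbb C[t,t^{-1}]$, where $q$ is a power of $\prod_i(t-c_i)$. The invariants of an ideal form a submodule, so this ideal kills $V$. $\square$

Now let $\mathfrak g$ be $\mathfrak V\ltimes\tilde{\mathfrak a}$ or $\mathfrak N\ltimes\tilde{\mathfrak a}_{\rm super}$, where $\mathfrak a=0$ is allowed. Grade $\mathfrak g_+$ by the eigenvalues of $-\operatorname{ad}L_{(1)}$.

- In the first case, put $\vartheta=L_{(0)}$ and let $\mathfrak L_k$ be the part of degree $\ge k$.
- In the second case, put $\vartheta=G_{(0)}$ and let $\mathfrak L_k$ be the part of degree $\ge k/2$.

In both cases Lemma 4.1 applies, the $\mathfrak L_k$ are ideals of finite codimension in $\mathfrak L_0$, and $U(\mathfrak g_+)=\mathbb C[\vartheta]\otimes U(\mathfrak L_0)$.

On $\tilde M$, the operators $\nabla_i=\partial_i-L^i_{(0)}$ commute with all copies of $\mathfrak g_+$. Together with the functions they give a second action of $\mathcal D_n[\Delta^{-1}]$. Using this action, put
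$$\mathcal C_n=\big(\mathcal D_n[\Delta^{-1}]\otimes U(\mathfrak L_0)^{\otimes n}\big)\rtimes\mathfrak S_n,\qquad\operatorname{Ind}S=U(\mathfrak g_+)^{\otimes n}\otimes_{U(\mathfrak L_0)^{\otimes n}}S.$$
Call an irreducible $\mathcal C_n$-module $S$ *admissible* if all copies of some $\mathfrak L_k$ kill it, and no copy of $\mathfrak L_0$ kills a non-zero vector.

**Proposition 4.2.** *The map $S\mapsto\operatorname{Ind}S$ is a bijection, up to isomorphism, from the admissible modules to the non-degenerate $n$-point modules that are irreducible over $\mathcal A_n[\Delta^{-1}]$.*

*Proof.* First forget $\mathfrak S_n$ and treat one copy of $\mathfrak g_+$ at a time. Let $N$ be minimal such that the space $S$ of $\mathfrak L_N$-invariants in $M'$ is non-zero.

Suppose that $N=0$. Then $\sum_{j\ge1}\vartheta^jS$ is a submodule. It does not meet $S$, since $L_{(1)}$ has positive eigenvalues on it. So it is zero and $\mathfrak g_+$ kills $S$, a contradiction. Hence $N\ge1$. Lemma 4.1 gives $M'=\mathbb C[\vartheta]\otimes S$, and $S$ is irreducible.

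Conversely, let $S$ be irreducible and let $N\ge1$ be minimal with $\mathfrak L_NS=0$. The ideal $\mathfrak L_{N-1}$ has no invariants in $S$. By Lemma 4.1, every non-zero submodule of $\mathbb C[\vartheta]\otimes S$ meets $S$, so this module is irreducible. The same lemma shows that the preceding construction recovers $S$ from it.

Thus induction is an equivalence between finite direct sums of irreducible modules of the two kinds. It commutes with twisting by permutations, so it also matches the $\mathfrak S_n$-structures. $\square$

Let $\Lambda\subset\mathcal A_n$ be generated by $\mathcal O_n$, the even elements of the current ideal, and the elements $\hat L_k=L_{(k)}-\sum_i\partial_iz_i^k$. By (2.1), $\hat L_k$ acts as
$$\sum_i\Big(-z_i^k\nabla_i-kz_i^{k-1}+\sum_{j\ge1}\binom kjz_i^{k-j}L^i_{(j)}\Big).\tag{4.1}$$
So $\Lambda$ preserves $S$. Since $\Delta$ divides $\sum_iz_i^k\,\partial\Delta/\partial z_i$, we have $\Lambda\Delta=\Delta\Lambda$.

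Put $S^\sharp=S$ in the Virasoro case. In the Neveu–Schwarz case put $S^\sharp=\bigoplus_I\prod_{i\in I}G^i_{(0)}S$, where $I$ runs over the subsets of $\{1,\dots,n\}$. Then $S^\sharp$ is $\Lambda$-stable and $\operatorname{Ind}S=\bigoplus_\alpha\partial^\alpha S^\sharp$.

**Proposition 4.3.** *Let $S$ be admissible and let $s\in S$ be non-zero and homogeneous. Then $\operatorname{Ind}S$ contains an irreducible $\mathcal A_n$-submodule if and only if*
$$s\in\Lambda\Delta s.\tag{4.2}$$
*In that case $\operatorname{Ind}S$ is itself irreducible over $\mathcal A_n$.*

*Proof.* Assume (4.2). A non-zero $\mathcal A_n$-submodule contains some $\Delta^ks$. Since $\Lambda\Delta=\Delta\Lambda$, it then contains $\Delta^{-l}s$ for all $l$, and so is everything.

For the converse we need two facts.

First, each cyclic module $\Lambda m$ in $\operatorname{Ind}S$ is Noetherian. The $\hat L_k$ and the even currents span a copy of $\mathfrak g_{\bar0}$ that normalizes $\mathcal O_n$. Filter $\Lambda m$ by degree in these generators. The graded module is cyclic over the symmetric algebra of the $\mathcal O_n$-module $\mathcal O_n\otimes\mathfrak g_{\bar0}$. On test functions divisible by $p^2$, the correction term in $\hat L_k$ vanishes. So the multiples of some $p^N$ kill $m$, and the symmetric algebra acts through a finitely generated quotient.

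Second, suppose that $p(x)^Na(x)m=0$ for all $a\in\mathcal B$. Then $(\mathcal D_n\otimes U(\mathfrak g))m$ is generated over $\mathcal D_n\otimes U(\mathfrak g_{\bar0})=\sum_\alpha\partial^\alpha\Lambda$ by the spaces $\mathfrak g_{\bar1}^{\,j}m$ with $j\le nN|\mathcal B|$. Indeed, modulo terms with fewer odd factors, a product of $j$ odd elements applied to $m$ is alternating and $\mathcal O_n$-multilinear. It depends only on the factors modulo $p^N$, which lie in an $\mathcal O_n$-module with at most $nN|\mathcal B|$ generators.

Now let $M$ be an irreducible $\mathcal A_n$-submodule. Multiplying $s$ by a power of $\Delta$ does not affect (4.2), so assume that $s\in M$. Then $s\in\mathcal A_n\Delta^ks$ for all $k\geq0$. The second fact gives finitely many vectors $m_i$, independent of $k$, such that
$$\mathcal A_n\Delta^ks=\sum_{i,\alpha}\partial^\alpha\Delta^k\Lambda m_i.$$
Write $m_i=\sum_{|\beta|\le b}\partial^\beta s_{i\beta}$ with $s_{i\beta}\in S^\sharp$, and put $W=\sum\Lambda s_{i\beta}$.

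Commuting derivatives to the left gives $\mathcal A_n\Delta^ks\subset\bigoplus_\alpha\partial^\alpha\Delta^{k-b}W$. Hence $s\in\Delta^{k-b}W$ for all $k$. The increasing chain $\Lambda\Delta^{-k}s$ therefore lies in the Noetherian module $W$, and it stabilizes. This gives (4.2). $\square$

Combining Lemma 1.2, Remark 1.1, Example 1.2 and Theorems 2.1 and 3.1, we obtain the main result.

**Theorem 4.1.** *Let $R$ be a finite conformal superalgebra.*

1. *If $R$ is perfect, an irreducible $\mathfrak g(R)$-module has finite Gelfand–Kirillov dimension if and only if it is multilocal.*
2. *The non-trivial irreducible multilocal modules are exactly the modules $V_M$, where $n\ge1$ and $M$ is an irreducible non-degenerate $n$-point module. The module $V_M$ determines $n$ and $M$.*
3. *If $R/[R,R]$ has non-zero even part, the equivalence in 1 fails. In particular, for a conformal algebra it holds if and only if $R$ is perfect.*

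For the algebras of [8], Propositions 4.1–4.3 give the following form of this theorem.

**Theorem 4.2.** *Let $\mathfrak a$ be a finite-dimensional Lie superalgebra. The irreducible modules of finite Gelfand–Kirillov dimension are as follows.*

1. *Over $\tilde{\mathfrak a}$ and $\tilde{\mathfrak a}_{\rm super}$, with $\mathfrak a=[\mathfrak a,\mathfrak a]$, they are the irreducible modules over the quotients $\tilde{\mathfrak a}/q(t)\tilde{\mathfrak a}$ and $\tilde{\mathfrak a}_{\rm super}/q(t)\tilde{\mathfrak a}_{\rm super}$, $q\ne0$.*
2. *Over $\mathfrak V$, $\mathfrak N$, $\mathfrak V\ltimes\tilde{\mathfrak a}$ and $\mathfrak N\ltimes\tilde{\mathfrak a}_{\rm super}$, the non-trivial ones correspond bijectively to the pairs $(n,S)$, where $n\ge1$ and $S$ is an admissible $\mathcal C_n$-module satisfying (4.2). The module attached to $(n,S)$ is the unique irreducible quotient of $H(\operatorname{Ind}S)$, which is the space of $\mathfrak S_n$-coinvariants of $S^\sharp$.*

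*Remark 4.1.* Condition (4.2) is empty for $n=1$. The finite modules of [8, Theorem 3.2] over the algebras in part 2 appear as $n=1$, $S=\mathcal O_1\otimes U$, $\nabla=d/dz-\alpha$, with $U$ a finite-dimensional non-trivial irreducible $\mathfrak L_0$-module.

For $n\ge2$ the condition is a real restriction. Take $\mathfrak g=\mathfrak N$, $n=2$ and $S=\mathcal O_2[\Delta^{-1}]e^{\varphi}$. Let each $L^i_{(1)}$ act by a scalar $\lambda\ne0$, and let $\mathfrak L_1$ act by zero. If $\varphi=0$, then $\Lambda\cdot1=\mathcal O_2$ and (4.2) fails. If $\varphi=\Delta^{-2}$, then $\hat L_1e^\varphi=(2\Delta^{-2}+2\lambda-2)e^\varphi$ and (4.2) holds. This gives an irreducible module of finite growth that is not conformal.

*Remark 4.2.* Theorem 4.1 covers perfect central extensions, such as the untwisted affine superalgebras (without derivation) and the Neveu–Schwarz algebra with its central charge. A constant central field acts by zero on an irreducible multilocal module, because $p$ is monic. So finite growth forces the level or central charge to vanish.

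Commutative summands of $\mathfrak a$, which are allowed in [8], only contribute a tensor factor. Their currents are central, so they act on an irreducible module by an arbitrary character.
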